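\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{nota}[thm]{Notation}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\p}{\partial}
\DeclareMathOperator{\VF}{VF}
\DeclareMathOperator{\EVF}{EVF}
\DeclareMathOperator{\Lie}{Lie}
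\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\id}{id}

\title[A Stone--Weierstrass Theorem for the Volume Density Property]
{A Stone--Weierstrass Theorem for the (Algebraic) Volume Density Property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a smooth affine variety or a Stein manifold of dimension $n\geq 3$ with a volume form. We prove that a closed Lie algebra of divergence-free vector fields on $X$ contains all exact ones if and only if it realizes all divergence-free $2$-jets at one point and preserves no nontrivial closed algebra of functions. This gives a necessary and sufficient condition for the (algebraic) volume density property, in which no semi-compatible pairs or first integrals occur. On a compact real analytic manifold the corresponding condition is pointwise. The proof uses the subexponential growth of Lie algebras of vector fields to construct modules of $(n-2)$-forms from brackets alone.
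\end{abstract}

\maketitle

\section{Introduction}

The Andersén--Lempert theory began with Andersén's theorem on volume preserving automorphisms of $\C^n$ \cite{A}; see \cite{FK} for a survey. We treat its algebraic and holomorphic versions together. Thus $X$ is either a smooth irreducible complex affine variety or a connected Stein manifold, $n=\dim X$, and all functions and tensor fields are algebraic, resp.\ holomorphic. Spaces of such objects carry the discrete topology in the first case and the compact-open topology in the second.

Let $\cO$ be the algebra of functions on $X$, let $\omega$ be a volume form, and let $\VF_\omega(X)$ be the Lie algebra of divergence-free vector fields. A field $\xi$ is \emph{exact} if $\iota_\xi\omega$ is exact. The exact fields form an ideal $\EVF_\omega(X)$ which contains all brackets, and the quotient is $H^{n-1}(X,\C)$.

\begin{defi}[\cite{V}, \cite{KK1}]
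Let $\Lie_\omega(X)$ be the closure of the Lie algebra generated by the complete fields in $\VF_\omega(X)$. If $\Lie_\omega(X)=\VF_\omega(X)$, then $X$ has the \emph{algebraic volume density property} (AVDP), resp.\ the \emph{volume density property} (VDP).
\end{defi}

These properties are hard to verify because $\VF_\omega(X)$ is not an $\cO$-module. Kaliman and Kutzschebauch got around this by passing to $(n-2)$-forms. They call two complete fields $\xi,\eta$ \emph{semi-compatible} if the span of $\Ker\xi\cdot\Ker\eta$ contains a nonzero ideal of $\cO$, and they proved the following.

\begin{thm}[\cite{KK2}]\label{known}
Let $X$ be affine and let $(\xi_j,\eta_j)$ be semi-compatible pairs of divergence-free fields with ideals $I_j$. Assume that the spaces $I_j(x)\,\xi_j(x)\wedge\eta_j(x)$ span $\Lambda^2T_xX$ for every $x$, and that $\Lie_\omega(X)$ maps onto $H^{n-1}(X,\C)$. Then $X$ has AVDP.
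\end{thm}

There are holomorphic and real variants \cite{Le}, \cite{DHKW}. All of them are sufficient conditions which need many first integrals. Even for affine homogeneous spaces, the proof of AVDP in \cite{KK3} required a further notion, that of a module generating pair, and a separate study of fibrations over $SL_2/\C^*$.

Our aim is a condition that is also necessary. It applies to an arbitrary Lie algebra of divergence-free fields, complete or not. Subalgebras of $\cO$ are always assumed to contain the constants.

\begin{thm}\label{main}
Let $n\geq3$ and let $L$ be a closed Lie subalgebra of $\VF_\omega(X)$. Then $L$ contains $\EVF_\omega(X)$ if and only if the following conditions hold.

{\rm (A)} At some point of $X$, the $2$-jet of every local divergence-free field is the $2$-jet of an element of $L$.

{\rm (B)} The only closed $L$-invariant subalgebras of $\cO$ are $\C$ and $\cO$.
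\end{thm}

\begin{thm}\label{criterion}
Let $n\geq3$. Then $X$ has AVDP, resp.\ VDP, if and only if $\Lie_\omega(X)$ satisfies {\rm (A)} and {\rm (B)}, and

{\rm (C)} for every nonzero $\gamma\in H_{n-1}(X,\C)$ there is a complete $\xi\in\VF_\omega(X)$ with $\int_\gamma\iota_\xi\omega\neq0$.
\end{thm}

In particular we show that under AVDP finitely many complete fields generate all of $\VF_\omega(X)$, as Andrist proved for $\C^n$ \cite{An}. On a compact manifold Condition (B) can be replaced by separation of points, as in the classical Stone--Weierstrass theorem.

\begin{thm}\label{real}
Let $M$ be a compact connected real analytic manifold of dimension $n\geq3$ with an analytic volume form, and let $L$ be a Lie algebra of analytic divergence-free fields on $M$. The $C^\infty$-closure of $L$ contains all smooth exact fields if and only if $L$ realizes all divergence-free $2$-jets at every point, and for any $x\neq y$ some $\xi\in L$ satisfies $\xi(x)=0\neq\xi(y)$.
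\end{thm}

The main step is Theorem \ref{module}: Condition (A) alone yields a module of $(n-2)$-forms over a large algebra of functions. The use of such modules is due to \cite{KK2}, \cite{KK3}. The idea of recovering functions from the identities of a Lie algebra of vector fields goes back to Razmyslov \cite{Ra}. The tensors of Section \ref{rel} play the role of the differentiators of Billig and Futorny \cite{BF}. Those are given by explicit formulas on a torus, whereas we obtain ours from the subexponential growth studied by Kirillov, Kontsevich and Molev \cite{KKM}.

The results have two limitations. The case $n=2$ is not covered. Also, we do not show that (B) and (C) hold on every flexible variety, so the question of \cite{AFKKZ} on AVDP for such varieties is only reduced to these two conditions.

Section \ref{jets} fixes notation. In Section \ref{rel} we find elements of $L\otimes L$ which vanish to high order along the diagonal of $X\times X$, and in Section \ref{sym} we determine their leading terms. The module is constructed in Section \ref{mod}. Section \ref{proofs} contains the proofs of the theorems above, and the last section gives examples.

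\section{Jets and tensor fields}\label{jets}

\begin{nota}\label{n1}
From now on $n\geq3$ and $L\subset\VF_\omega(X)$ is a Lie subalgebra. Let $X_0$ be the set of points at which $L$ realizes all divergence-free $2$-jets. If it is nonempty, then it is open and dense. \textbf{In Sections \ref{rel}--\ref{mod} we assume that $X_0$ is nonempty}, but not that $L$ is closed.

Local computations are made in holomorphic coordinates in which $\omega=dx_1\wedge\dots\wedge dx_n$. We write $V$ for the tangent space at the point under consideration, and $\cL_\xi$ for the Lie derivative. If $\cM$ is a space of tensor fields, then $\cM(x)$ is the space of their values at $x$.

Contraction with $\omega$ identifies bivector fields with $(n-2)$-forms. Put $\iota_{\xi\wedge\eta}=\iota_\xi\iota_\eta$ and define a continuous surjection
$$\delta:\Gamma(\Lambda^2TX)\to\EVF_\omega(X),\qquad \iota_{\delta\pi}\omega=d\,\iota_\pi\omega .$$
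It commutes with $\cL_\xi$ for $\xi\in\VF_\omega(X)$, and Cartan's formula gives
\begin{equation}\label{bracket}
\delta(\xi\wedge\eta)=[\xi,\eta],\qquad \xi,\eta\in\VF_\omega(X).
\end{equation}
\end{nota}

\begin{nota}\label{n2}
Let $\fs_k$, $E_k^+$ and $E_k^-$ be the spaces of homogeneous polynomial maps of degree $k$ from $V$ to $V$, $S^2V$ and $\Lambda^2V$, respectively, whose divergence is zero. These are the traceless mixed tensors of the given symmetry types. They are therefore irreducible $\fsl(V)$-modules, with highest weights
$$(1,0,\dots,0,-k),\qquad(2,0,\dots,0,-k),\qquad(1,1,0,\dots,0,-k)$$
(by Pieri's rule, see \cite[\S15.3]{FH}). In particular $E_k^+\not\simeq E_k^-$. The three spaces are spanned by the maps $z\mapsto p(z)^kt$, where $0\neq p\in V^*$ and $t$ lies in $\Ker p$, $S^2\Ker p$ and $\Lambda^2\Ker p$, respectively.
\end{nota}

\begin{lem}\label{l1}
Let $\gr_k\subset\fs_k$ consist of the Taylor terms of degree $k$ of those fields in $L$ which vanish to order at least $k$ at $x$. Then $x\in X_0$ if and only if $\gr_0=V$, $\gr_1=\fsl(V)$ and $\gr_2\neq0$. In this case $L$ is infinite dimensional.
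\end{lem}

\begin{proof}
We have $[\gr_k,\gr_l]\subset\gr_{k+l-1}$. So if $\gr_1=\fsl(V)$, then each $\gr_k$ is $0$ or $\fs_k$, which gives the first claim. Since $[x_1^2\p_2,\,x_1^{k-1}x_2\p_3]=x_1^{k+1}\p_3$, induction shows that $\gr_k=\fs_k$ for all $k$.
\end{proof}

\begin{lem}\label{l2}
Let $\cM$ be a nonzero $L$-invariant space of tensor fields of a fixed type. If $L(x)=T_xX$, then $\cM(x)\neq0$. If $x\in X_0$, then $\cM(x)$ is an $\fsl(V)$-module.
\end{lem}

\begin{proof}
If a nonzero tensor field vanishes at $x$, then the Lie derivative along a suitable element of $L$ lowers its order of vanishing. This gives the first claim. A field which vanishes at $x$ acts on $\cM(x)$ through its linear part, which gives the second.
\end{proof}

\begin{lem}\label{l3}
Assume that $L(x)=T_xX$ for all $x$. Then the only nonzero closed $L$-invariant ideal is $\cO$. Likewise, the only closed $L$-invariant subalgebra which contains a nonzero ideal is $\cO$.
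\end{lem}

\begin{proof}
By Lemma \ref{l2} such an ideal has no zeros. So it equals $\cO$, by the Nullstellensatz, resp.\ by Cartan's theorem on closed ideals. For a subalgebra $\cB$, apply this to $\{f\mid f\cO\subset\cB\}$.
\end{proof}

\section{Relations along the diagonal}\label{rel}

\begin{nota}\label{n3}
We regard $\theta=\sum a_i\otimes b_i\in L\otimes_\C L$ as the section
$$\theta(x,y)=\sum a_i(x)\otimes b_i(y)\in T_xX\otimes T_yX$$
over $X\times X$. This section determines $\theta$. Let $\Theta_k\subset L\otimes L$ consist of the elements which vanish to order at least $k$ along the whole diagonal. By the identity theorem $\bigcap_k\Theta_k=0$. For $\theta\in\Theta_k$ we have, in local coordinates,
\begin{equation}\label{taylor}
\theta(x,y)=\sigma_y(x-y)+O(|x-y|^{k+1}),
\end{equation}
where $\sigma_y$ is a homogeneous polynomial map of degree $k$. It defines a global section $\sigma$ of $S^kT^*X\otimes TX\otimes TX$, which we call the \emph{symbol} of $\theta$. Let $\cM_k$ be the space of symbols of elements of $\Theta_k$. Thus $\cM_0$ is the span of the tensor fields $a\otimes b$ with $a,b\in L$.

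The diagonal action of $L$ preserves $\Theta_k$ and induces the Lie derivative on symbols. So $\cM_k$ is $L$-invariant. The action on the first factor lowers the order: for $k\geq1$ and $\zeta\in L$, formula \eqref{taylor} shows that
\begin{equation}\label{lower}
(\ad\zeta\otimes1)\,\theta\in\Theta_{k-1},\quad\text{with symbol }\ \p_{\zeta(y)}\sigma_y\ \text{ at }y.
\end{equation}
Here $\p_v$ is the derivative of a polynomial in the direction $v$.
\end{nota}

\begin{lem}\label{growth}
Let $\Sigma$ be a finite set of vector fields and let $L_d$ be the span of their iterated brackets of length at most $d$. Then $\dim L_d=O(e^{\varepsilon d})$ for every $\varepsilon>0$.
\end{lem}

\begin{proof}
It is enough to work in one chart. Give weight $|\alpha|+1$ to the derivative $\p^\alpha$ of a component of a field in $\Sigma$. The components of a field in $L_d$ are linear combinations of monomials of weight at most $2d$ in these derivatives. Such monomials are counted by the series $\prod_\alpha(1-t^{|\alpha|+1})^{-n|\Sigma|}$, which converges for $|t|<1$.
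\end{proof}

\begin{prop}\label{exist}
We have $\Theta_k\neq0$ for every $k$.
\end{prop}

\begin{proof}
Choose a finite set $\Sigma\subset L$ whose span realizes all divergence-free $2$-jets at every point of a nonempty open set $U$. Let $W$ be the finite set of products of at most $k+1$ operators $\ad\zeta$ with $\zeta\in\Sigma$. For $\theta=\sum a_i\otimes b_i$ put
$$\Phi(\theta)=\Big(\sum\nolimits_i\,[w(a_i),b_i]\Big)_{w\in W}\in L^W .$$

We claim that $\Ker\Phi\subset\Theta_k$. Let $\theta$ vanish to order exactly $j<k$ along the diagonal. Its symbol is nonzero at some $x\in U$. By \eqref{lower}, after applying $j$ operators $\ad\zeta\otimes1$ we obtain an element whose value $t\in V\otimes V$ at $(x,x)$ is nonzero.

If $t$ is skew-symmetric, choose $p\in V^*$ with $u=(p\otimes1)t\neq0$. Then $p(u)=0$, so the span of $\Sigma$ contains a field $\zeta$ with $\zeta(x)=0$ and linear part $z\mapsto-p(z)u$. Applying $\ad\zeta\otimes1$ turns $t$ into $u\otimes u$.

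So after at most $k$ steps we have an element $\sum a_i'\otimes b_i$ whose value $t'$ at $(x,x)$ satisfies $t'(q,q)\neq0$ for some $q\in V^*$. Take $0\neq v\in\Ker q$, and take $\zeta$ in the span of $\Sigma$ with $2$-jet $q(z)^2v$ at $x$. Then
$$\sum\nolimits_i\,[[\zeta,a_i'],b_i](x)=2\,t'(q,q)\,v\neq0 .$$
Hence $\Phi(\theta)\neq0$, and the claim follows.

Now suppose that $\Theta_k=0$. Put $c=k+1$ and $g(d)=\dim L_d$. Then $\Phi$ embeds $L_d\otimes L_d$ into $(L_{2d+c})^W$, so $g(d)^2\leq|W|\,g(2d+c)$. In other words, $G(d)=g(d-c)/|W|$ satisfies
$$G(2d)\geq G(d)^2\qquad(d>c).$$
By Lemma \ref{l1} the set $\Sigma$ generates an infinite dimensional Lie algebra, so $G(d)\geq2$ for some $d$. Then $G(2^md)\geq2^{2^m}$ for all $m$, contrary to Lemma \ref{growth}.
\end{proof}

\section{Symbols}\label{sym}

The counting argument does not tell us which symbols occur. We now show that all possible ones do. Every $\theta(x,y)$ is divergence-free in $x$ with respect to its first index, and in $y$ with respect to its second index. Taking leading terms in \eqref{taylor} we get
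$$\cM_k(x)\subset E_k^+\oplus E_k^- .$$

\begin{nota}\label{n4}
Let $P$ and $Q$ be multilinear Lie monomials in $r$ variables. Define an $r$-linear operation on $L\otimes L$ by
$$\Psi(a_1\otimes b_1,\dots,a_r\otimes b_r)=P(a_1,\dots,a_r)\otimes Q(b_1,\dots,b_r).$$
In coordinates, $\Psi$ is a multilinear differential operator in the sections $\theta_j(x,y)$. It has constant coefficients and is homogeneous of total order $2r-2$. The same formula can be applied to any functions of $(x,y)$ with values in $V\otimes V$, and it takes functions of $z=x-y$ to functions of $z$.
\end{nota}

\begin{lem}\label{merge}
For every $x_0\in X$, the space $\prod_{k\geq0}\cM_k(x_0)$ of formal power series in $z$ is stable under $\Psi$.
\end{lem}

\begin{proof}
Each homogeneous component of the result depends on finitely many components of the arguments. So it suffices to consider the values $s_j$ at $x_0$ of the symbols of elements $\theta_j\in\Theta_{k_j}$. Put $k=\sum k_j-2r+2$. If $k<0$, then $\Psi(s_1,\dots,s_r)=0$, so let $k\geq0$.

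A derivative of $\theta_j$ of order $d$ vanishes to order at least $k_j-d$ along the diagonal. At $y=x_0$ it differs from the same derivative of $s_j(x-y)$ by a term of order at least $k_j-d+1$ in $x-x_0$. Hence $\Psi(\theta_1,\dots,\theta_r)$ lies in $\Theta_k$, and its symbol at $x_0$ is $\Psi(s_1,\dots,s_r)$.
\end{proof}

\begin{prop}\label{allsymbols}
For $x_0\in X_0$ and every $k$ we have $\cM_k(x_0)=E_k^+\oplus E_k^-$.
\end{prop}

\begin{proof}
Since $\bigcap_k\Theta_k=0$, Proposition \ref{exist} shows that $\cM_k\neq0$ for infinitely many $k$. For these $k$, Lemma \ref{l2} shows that $\cM_k(x_0)$ contains $E_k^+$ or $E_k^-$. By \eqref{lower}, if $E_k^\pm\subset\cM_k(x_0)$, then $E_{k-1}^\pm\subset\cM_{k-1}(x_0)$. So one of the two signs occurs for all $k$. We show that each sign produces the other.

Suppose that the minus sign occurs for all $k$. Apply Lemma \ref{merge} with $P=Q=[\,\cdot\,,\cdot\,]$ to the series
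$$e^{z_1}(\p_2\otimes\p_3-\p_3\otimes\p_2),\qquad e^{z_2}(\p_1\otimes\p_3-\p_3\otimes\p_1).$$
Write $e^{z_i}v\otimes w=e^{x_i}v\otimes e^{-y_i}w$. For $\epsilon=\pm1$ we have $[e^{\epsilon x_1}\p_3,e^{\epsilon x_2}\p_3]=0$ and
$$[e^{\epsilon x_1}\p_2,e^{\epsilon x_2}\p_3]=-[e^{\epsilon x_1}\p_3,e^{\epsilon x_2}\p_1]=\epsilon\, e^{\epsilon(x_1+x_2)}\p_3 .$$
So the result is $-2e^{z_1+z_2}\p_3\otimes\p_3$. Its component of degree $k$ is a nonzero element of $E_k^+$.

Suppose that the plus sign occurs for all $k$. Apply Lemma \ref{merge} with $P=[[a_1,a_2],a_3]$ and $Q=[[b_2,b_3],b_1]$ to the series
$$e^{z_1}\p_2\otimes\p_2,\qquad e^{z_2}\p_3\otimes\p_3,\qquad e^{z_3}\p_1\otimes\p_1 .$$
The result is
$$e^{z_1+z_2+z_3}(\p_1-\p_3)\otimes(\p_2-\p_1).$$
Its component of degree $k$ has a nonzero projection to $E_k^-$. In both cases irreducibility finishes the proof.
\end{proof}

\begin{rem}
For $n=2$ and $k>0$ one has $E_k^-=0$. This is why the method does not apply to surfaces.
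\end{rem}

\section{Modules of bivector fields}\label{mod}

\begin{nota}\label{n5}
Let $\cS\subset\Gamma(S^2TX)$ and $L\wedge L\subset\Gamma(\Lambda^2TX)$ be the $\C$-spans of the symmetric products $\xi\cdot\eta$ and of the exterior products $\xi\wedge\eta$, where $\xi,\eta\in L$. Put
$$\cA=\{f\in\cO\mid f\cS\subset\cS\}.$$
This is an $L$-invariant subalgebra of $\cO$, because $\cS$ is $L$-invariant.

A symbol $\sigma\in\cM_2$ defines a bundle map
$$S^2TX\to TX\otimes TX,\qquad v\cdot w\mapsto\p_v\p_w\sigma .$$
Let $\sigma^+$ and $\sigma^-$ be its compositions with the projections to $S^2TX$ and $\Lambda^2TX$. Applying \eqref{lower} twice, we see that this bundle map sends $\cS$ into $\cM_0$. Therefore
\begin{equation}\label{action}
\sigma^+(\cS)\subset\cS,\qquad\sigma^-(\cS)\subset L\wedge L .
\end{equation}
Let $\cE$ be the unital $\C$-algebra of endomorphisms of the bundle $S^2TX$ generated by all $\sigma^+$. It is $L$-invariant and preserves $\cS$.
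\end{nota}

\begin{lem}\label{scalar}
The algebra $\cE$ contains $f\cdot\id$ for some nonconstant $f\in\cO$.
\end{lem}

\begin{proof}
Let $x\in X_0$. By Proposition \ref{allsymbols}, $\cE(x)$ contains all maps
$$t\mapsto t(p,p)\,v^2,\qquad p(v)=0 .$$
If $t\neq0$, then $t(p,p)\neq0$ for a general $p$, and the squares of the vectors annihilated by such $p$ span $S^2V$. So $\cE(x)$ acts irreducibly, and $\cE(x)=\End(S^2V)$ by Burnside's theorem.

Let $\cI\subset\cE$ be the two-sided ideal of elements which vanish at $x$. We claim that $\cI\neq0$. Take $A\in\cE$ such that $A(x)$ is not a scalar, and take $\zeta\in L$ with zero $1$-jet and quadratic part $\zeta_2$ at $x$. Then $\cL_\zeta A\in\cI$. Its linear term at $x$ is $z\mapsto[A(x),D\zeta_2(z)]$, where $D\zeta_2(z)\in\fsl(V)$ acts on $S^2V$. As $\zeta_2\in\fs_2$ and $z\in V$ vary, the matrices $D\zeta_2(z)$ span $\fsl(V)$. By Schur's lemma they do not all commute with $A(x)$, which proves the claim.

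Choose $y\in X_0$ with $\cI(y)\neq0$. The algebra $\cE(y)=\End(S^2T_yX)$ is simple, so $\cI(y)=\cE(y)$. By the theorem of Formanek and Razmyslov \cite{Fo}, \cite{Ra}, for every $N$ there is a noncommutative polynomial without constant term whose values on $N\times N$ matrices are scalar and not all zero. Take $N=\dim S^2V$ and substitute suitable elements of $\cI$. This gives $f\cdot\id\in\cI$ with $f(y)\neq0=f(x)$.
\end{proof}

\begin{thm}\label{module}
Let $L$ satisfy Condition {\rm (A)}. Then $L\wedge L$ contains an $\cA$-module $\cN$ such that, at every $x\in X_0$, the values of $\cN$ span $\Lambda^2T_xX$. At every such point the differentials of the functions in $\cA$ span $T_x^*X$.
\end{thm}

\begin{proof}
Put $\cN=\sum_{\sigma\in\cM_2}\sigma^-(\cS)$. It lies in $L\wedge L$ by \eqref{action}, and it is an $\cA$-module because each $\sigma^-$ is a bundle map. For $x\in X_0$ we have $\cS(x)=S^2V$ and $E_2^-\subset\cM_2(x)$. So $\cN(x)$ contains $\Lambda^2\Ker p$ for all $p\neq0$, and these spaces span $\Lambda^2V$.

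By Lemma \ref{scalar}, $d\cA$ is a nonzero $L$-invariant space of $1$-forms. The last claim now follows from Lemma \ref{l2}.
\end{proof}

Thus a condition on $2$-jets forces uniform approximation on a fixed neighborhood.

\begin{cor}
Every $x\in X_0$ has a neighborhood $U$ such that the restrictions of the fields in $L$ are dense among the holomorphic divergence-free fields on $U$.
\end{cor}

\begin{proof}
Choose local coordinates at $x$ from $\cA$. Let $U$ be a polydisc in these coordinates on which some elements of $\cN$ form a frame of $\Lambda^2TX$. Polynomials are dense on $U$, so $\cN$ is dense among the holomorphic bivector fields on $U$. Every divergence-free field on $U$ is exact, and $\delta(\cN)\subset L$ by \eqref{bracket}.
\end{proof}

\section{Proofs of the main theorems}\label{proofs}

\begin{proof}[Proof of Theorem \ref{main}]
Assume (A) and (B). The space $\cP=\delta^{-1}(L)$ is closed and $L$-invariant, and it contains $L\wedge L$ by \eqref{bracket}. By Theorem \ref{module} and (B), the algebra $\cA$ is dense in $\cO$. Hence $\cO\cdot\cN\subset\cP$. Consider the closed ideal
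$$I=\{f\in\cO\mid f\,\Gamma(\Lambda^2TX)\subset\cP\}.$$
It is $L$-invariant, since $\xi(f)\pi=\cL_\xi(f\pi)-f\cL_\xi\pi$.

Choose elements of $\cN$ which form a basis of $\Lambda^2T_xX$ at one point. The determinant of the bundle $\Lambda^2TX$ is trivialized by $\omega$, so the determinant of these elements is a nonzero function. By Cramer's rule it belongs to $I$. Thus $I\neq0$, and $\C+I=\cO$ by (B).

If $I\neq\cO$, then $I$ is the ideal of a point $y$, and all fields in $L$ vanish at $y$. Then the subalgebra $\{f\mid df(y)=0\}$ violates (B). So $I=\cO$, which means that $\EVF_\omega(X)\subset L$.

Conversely, let $\EVF_\omega(X)\subset L$. Every germ of a divergence-free field has the form $\delta\pi$, and global bivector fields have arbitrary finite jets at a given point. So $X_0=X$, and (A) holds.

Let $\cB$ be a closed invariant subalgebra which contains a nonconstant function $a$. Choose $g_3,\dots,g_n\in\cO$ such that the derivation $D$ defined by
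$$D(g)\,\omega=da\wedge dg\wedge dg_3\wedge\dots\wedge dg_n$$
is nonzero. We have $D(g)=\eta(a)$, where $\eta$ is the exact field with $\iota_\eta\omega=dg\wedge dg_3\wedge\dots\wedge dg_n$. So $D(\cO)\subset\cB$. Choose $u$ with $D(u)\neq0$. The identity
$$2g\,D(u)^2=2D(ug)D(u)-D(u^2)D(g)$$
shows that $\cB$ contains the ideal generated by $D(u)^2$. By Lemma \ref{l3}, $\cB=\cO$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{criterion}]
By the de Rham theorems of Grothendieck and Serre, the periods of $\iota_\xi\omega$ identify $\VF_\omega(X)/\EVF_\omega(X)$ with the dual space of $H_{n-1}(X,\C)$. In the algebraic case this space is finite dimensional. In the Stein case it is a product of at most countably many lines, and the identification is a homeomorphism by the open mapping theorem. In both cases its continuous dual is $H_{n-1}(X,\C)$.

Brackets are exact. So (C) says precisely that $\Lie_\omega(X)$ has dense image in this quotient. Now apply Theorem \ref{main}.
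\end{proof}

\begin{cor}
If $X$ has AVDP and $n\geq3$, then the Lie algebra $\VF_\omega(X)$ is generated by finitely many complete fields.
\end{cor}

\begin{proof}
Apply Lemma \ref{scalar} to $L=\VF_\omega(X)$. The endomorphism $f\cdot\id$ is a polynomial in the maps $\sigma^+$ attached to finitely many elements $\theta_j\in\Theta_2$. By (B), finitely many iterated derivatives of $f$ along fields in $L$ generate $\cO$.

Choose finitely many complete fields so that the Lie algebra $L'$ which they generate has the following properties. It contains the fields used in these derivatives, and $\theta_j\in L'\otimes L'$ for all $j$. Moreover, it satisfies (A), spans $TX$ everywhere, and maps onto $H^{n-1}(X,\C)$.

The algebra $\cA$ attached to $L'$ contains $f$ and is $L'$-invariant, so it equals $\cO$. As in the proof of Theorem \ref{main}, the ideal $I$ attached to $L'$ is nonzero. By Lemma \ref{l3} it equals $\cO$. Hence $L'=\VF_\omega(X)$.
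\end{proof}

\begin{proof}[Proof of Theorem \ref{real}]
The conditions are necessary, because exact fields realize all divergence-free $2$-jets at any two points, and a dense subspace of a finite dimensional space is the whole space.

For the converse, note that Lemmas \ref{l1} and \ref{l2} and Sections \ref{rel}--\ref{mod} use only local coordinates and the identity theorem. So Theorem \ref{module} applies to $L\otimes_\R\C$, with $\cO$ the algebra of complex valued analytic functions on $M$ and with $X_0=M$.

The algebra $\cA$ is stable under complex conjugation, and its differentials span the cotangent space everywhere. Given $x\neq y$, choose $\xi\in L$ with $\xi(x)=0\neq\xi(y)$, and then $f\in\cA$ with $\xi(f)(y)\neq0$. The function $\xi(f)\in\cA$ separates $x$ and $y$.

By compactness, finitely many real functions in $\cA$ embed $M$ into some $\R^N$. By the Weierstrass theorem $\cA$ is dense in $C^\infty(M,\C)$. Since $\cN$ spans $\Lambda^2TM\otimes\C$ everywhere, it is dense among the smooth bivector fields. It remains to apply $\delta$ and take real parts.
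\end{proof}

\section{First integrals and examples}

First integrals, when they exist, make (A) and (B) easy to check, and no compatibility between the fields is needed. In this section $L=\Lie_\omega(X)$. If $\xi$ is complete and divergence-free and $f\in\Ker\xi$, then $f\xi$ is also complete and divergence-free.

\begin{prop}\label{integrals}
{\rm (1)} Suppose that complete divergence-free fields $\xi_1,\dots,\xi_n$ are linearly independent at some point, and that each $\Ker\xi_i$ contains $n-1$ functionally independent functions. Then {\rm (A)} holds.

{\rm (2)} Suppose that {\rm (A)} holds, that $L(x)=T_xX$ for all $x$, and that the kernels of some nonzero complete divergence-free fields $\eta_1,\dots,\eta_m$ generate a dense subalgebra of $\cO$. Then {\rm (B)} holds.
\end{prop}

\begin{proof}
(1) Let $x$ be a general point, and let $f$ range over the functions in $\Ker\xi_i$ which vanish at $x$. In the basis $\xi_1(x),\dots,\xi_n(x)$, the linear parts of the fields $f\xi_i$ include all off-diagonal elementary matrices. These generate $\fsl(V)$. The fields $f^2\xi_i$ show that $\gr_2\neq0$. Now apply Lemma \ref{l1}.

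(2) Let $\cB\neq\C$ be a closed invariant subalgebra. By Lemma \ref{l2}, $d\cB$ spans $T^*X$ over $X_0$. So there are $f_i\in\cB$ with $b_i=\eta_i(f_i)\neq0$. Applying the fields $g\eta_i$ with $g\in\Ker\eta_i$ to $f_i$, we get $b_i\Ker\eta_i\subset\cB$. Multiplying these inclusions gives $b_1\cdots b_m\cO\subset\cB$. By Lemma \ref{l3}, $\cB=\cO$.
\end{proof}

Locally nilpotent fields are complete and divergence-free, and each of them has $n-1$ independent first integrals. So (A) holds on every smooth flexible affine variety with a volume form.

\begin{cor}\label{families}
Let $X$ be affine and $n\geq3$. In each of the following cases $\Lie_\omega(X)$ contains all exact fields, so that AVDP is equivalent to {\rm (C)}.

{\rm (1)} The group $SL_2$ acts nontrivially on $X$, and the complete divergence-free fields with $n-1$ independent first integrals span $TX$ everywhere.

{\rm (2)} The variety $X$ is covered by principal open subsets isomorphic to $(\C^*)^n$, on each of which $\omega$ is invariant, and $\cO$ is generated by those characters of these tori which are regular on $X$.
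\end{cor}

\begin{proof}
We check the hypotheses of Proposition \ref{integrals}.

(1) Finitely many finite dimensional $SL_2$-modules generate $\cO$. Each of them is spanned by vectors fixed by nontrivial one-parameter unipotent subgroups. So finitely many kernels of nonzero locally nilpotent fields generate $\cO$.

(2) Let $T=\{\chi\neq0\}$ be one of the tori. We may assume that $\chi$ is a character. Let $\nu$ generate a one-dimensional subtorus with $\nu(\chi)=0$. For large $N$ the field $\chi^N\nu$ is regular on $X$ and vanishes on $X\setminus T$. It is complete and divergence-free.

For any character $\psi$ and large $N$, the function $\chi^N\psi$ is regular on $X$ and has zero set $X\setminus T$. Taking $\psi$ with $\nu(\psi)=0$ gives $n-1$ independent first integrals. Replacing $\chi$ by the various characters $\chi^N\psi$ gives fields which span $TX$ over $T$. Finally, since $n\geq3$, for a given $\psi$ we can choose $\nu$ with $\nu(\chi)=\nu(\psi)=0$. So every regular character lies in one of the kernels.
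\end{proof}

\begin{exa}
(1) Let $X=G/H$ be an affine homogeneous space of a connected linear algebraic group, with an invariant volume form and $n\geq3$. Assume that a semisimple subgroup of $G$ acts nontrivially. Let $E\subset G$ be the subgroup generated by the unipotent elements.

Locally nilpotent fields span the tangent spaces of the fibers of the map from $X$ to the torus $G/EH$. The remaining directions are spanned by $\C^*$-subgroups which act nontrivially on this torus. Each of them has an invertible semi-invariant of nonzero weight, and hence $n-1$ independent invariants. So Corollary \ref{families}(1) applies. Condition (C) is verified in \cite[Section 6]{KK3}. This recovers AVDP for these spaces with no separate treatment of fibrations over $SL_2/\C^*$.

(2) Every smooth flexible affine variety of dimension $n\geq3$ with a volume form, a nontrivial $SL_2$-action and $H^{n-1}(X,\C)=0$ has AVDP.

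(3) Corollary \ref{families}(2) applies to the spectrum of any finitely generated cluster algebra of dimension at least $3$ which is covered by its cluster tori, whenever their invariant forms, with suitable signs, glue to a volume form. No acyclicity or rank assumption on the exchange matrix is needed.
\end{exa}

\end{document}
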